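\documentclass[twoside,10pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal sets and potentials for the $p$-Laplacian]{A direct proof of
the existence of optimal sets and potentials for the higher eigenvalues of
the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Degiovanni and Mazzoleni proved that a nondecreasing and lower
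semicontinuous function of the first $k$ variational eigenvalues of the
$p$-Laplacian has a minimizer among the $p$-quasi open subsets of given
measure of a box, and they obtained a companion result for Schr\"odinger
potentials. We give a short proof of both theorems under the original
assumptions. The optimal set is built from countably many limits of test
functions, and its eigenvalues are estimated by a Schauder projection.
The argument uses no $\gamma$-convergence, no fine topology and no
differential equation.
\end{abstract}

\maketitle
\tableofcontents

%--------------------------------------------------------------------
\section{Introduction}\label{sect:intro}

A basic result of spectral shape optimization, due to Buttazzo and
Dal~Maso~\cite{bdm}, states that a nondecreasing and lower semicontinuous
function of the eigenvalues of the Dirichlet Laplacian attains its minimum
among the quasi open subsets of given measure of a bounded box; we refer
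to~\cite{henrot} for the developments of this subject. For the
$p$-Laplacian, with $1<p<\infty$, the corresponding question concerns the
\emph{variational eigenvalues}
\begin{equation}\label{eq:vareig}
\la_m^p(A)=\inf_{K}\,\max_{u\in K}\int|\nabla u|^p\,d\leb^N\,,
\qquad m\geq 1\,.
\end{equation}
Here $K$ runs through the nonempty, compact and symmetric subsets of
$\{u\in W^{1,p}_0(A):\|u\|_p=1\}$ whose index, for instance the
Krasnosel'skii genus, is at least $m$ (see~\cite{gp}).

Fusco, Mukherjee and Zhang~\cite{fmz} settled the case of the first two
eigenvalues, through a mountain pass description of $\la_2^p$. The general
case is due to Degiovanni and Mazzoleni~\cite[Theorem~1.3]{dm}.

\begin{theorem}[Degiovanni--Mazzoleni]\label{thm:main1}
Let $\Om\subseteq\R^N$ be open with $\leb^N(\Om)<+\infty$, let
$1<p<\infty$ and $k\geq1$, and let $F:\R^k\to\R$ be lower semicontinuous
and nondecreasing in each variable. For every $c\in\,]0,\leb^N(\Om)]$, the
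functional
\[
A\mapsto F(\la_1^p(A),\dots,\la_k^p(A))
\]
attains its minimum among the $p$-quasi open sets $A\subseteq\Om$ with
$\leb^N(A)=c$.
\end{theorem}

Their second main result~\cite[Theorem~1.4]{dm} extends to all $p$ a theorem
of Buttazzo, Gerolin, Ruffini and Velichkov~\cite{bgrv}. It deals with the
variational eigenvalues $\la_m^p(V)$ of the problem with sign-changing
weight
\[
-\Delta_pu+V|u|^{p-2}u=\la|u|^{p-2}u\,(\leb^N-\nu)\quad\text{in $\Om$}\,,
\qquad u=0\quad\text{on $\partial\Om$}\,,
\]
whose definition is recalled in Section~\ref{sect:prelim}. The measure
$\nu$ is only required to be \emph{$p$-capacitary}, that is, a nonnegative
Borel measure, possibly infinite, which vanishes on the Borel sets of zero
$p$-capacity.

\begin{theorem}[Degiovanni--Mazzoleni]\label{thm:main2}
Let $\Om$, $p$, $k$, $F$ be as above and let $\nu$ be a $p$-capacitary
measure in $\Om$. Let $\Psi:[0,+\infty]\to[0,+\infty]$ be continuous and
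strictly decreasing, and suppose that, for some $\alpha>1$, the function
\[
h(s)=\Psi^{-1}(s^\alpha)\qquad\text{is convex on}\qquad
I=\{s\in[0,+\infty[\,:\,s^\alpha\in\Psi([0,+\infty])\}\,.
\]
Given $0<c\leq\Psi(0)\leb^N(\Om)$, let $\mathcal V$ consist of the
measurable functions $V:\Om\to[0,+\infty]$ with
$\int_\Om\Psi(V)\,d\leb^N\leq c$ for which some $u\in W^{1,p}_0(\Om)$
satisfies
\[
\int_\Om V|u|^p\,d\leb^N<+\infty\,,\qquad
\int_\Om|u|^p\,d\nu<\int_\Om|u|^p\,d\leb^N\,.
\]
If $\mathcal V$ is not empty, then $F(\la_1^p(V),\dots,\la_k^p(V))$ attains
its minimum on $\mathcal V$ at a potential with
$\int_\Om\Psi(V)\,d\leb^N=c$.
\end{theorem}

The proofs in~\cite{dm}, which are the only ones known to us, relax both
problems to the class of $p$-capacitary measures. This class is compact for
the $\gamma$-convergence by the theory of Dal~Maso and Murat~\cite{dmmu}.
One then shows that $\gamma$-convergence yields $\Gamma$-convergence of the
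energies and lower semicontinuity of the inf-sup values, and finally
recovers a set or a potential from the optimal measure by means of the
$p$-fine topology. The same continuity results are applied to a perimeter
constraint in~\cite{maz}.

Our purpose is to show that the relaxation can be skipped. Let $(A_n)$ be a
minimizing sequence and let $K_n$ be almost optimal in~\eqref{eq:vareig}
for $A_n$. Along a subsequence, there is a countable family $D$ of
$L^p$-limits of elements of $K_n$ such that, for large $n$, the whole of
$K_n$ is close to a finite part $Z$ of $D$. Our candidate is
\[
A=\Om\cap\bigcup_{v\in D}\{v\neq0\}\,.
\]
It is $p$-quasi open because $D$ is countable, and $\leb^N(A)\leq c$ by
Fatou's lemma. The Schauder projection maps $K_n$ into the convex hull of
$Z$, hence into $W^{1,p}_0(A)$. This map cannot lower the index, it hardly
changes the $L^p$-norm, and it preserves the energy bound by convexity.
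Therefore $\la_m^p(A)\leq\lim_n\la_m^p(A_n)$.

The ingredients have well known precedents. Limits of the compact sets in
the inf-sup procedure, and their finite dimensional approximation, appear
in the work of Champion and De~Pascale~\cite{cdp} and of Degiovanni and
Marzocchi~\cite{dema}. An adaptation to sign-changing weights is given
in~\cite[Section~3]{dm}, where partitions of unity serve to prove upper
semicontinuity and to change the ambient topology. Reading an optimal set
off the limit functions is a familiar device for linear problems, where
finitely many functions suffice; see e.g.~\cite{ley,zahl}. The change of
unknown $s=\Psi(V)^{1/\alpha}$ comes from~\cite{bgrv} and is also used
in~\cite{dm}. What we add is the observation that the projection can be
aimed at a set defined by the limit functions themselves, so that the limit
of the energies never has to be identified. The further results
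of~\cite{dm}, on general measures, upper semicontinuity and the existence
of eigenvectors, are neither used nor reproved here.

Section~\ref{sect:prelim} collects the definitions and checks that the
eigenvalues under consideration are finite. Section~\ref{sect:limits}
contains the key statement, Theorem~\ref{thm:key}, from which
Theorems~\ref{thm:main1} and~\ref{thm:main2} are deduced in
Section~\ref{sect:optimal}.

%--------------------------------------------------------------------
\section{Notation and preliminaries}\label{sect:prelim}

We fix $p$, $\Om$ and $\nu$ as in the Introduction, with $\nu=0$ in the case
of Theorem~\ref{thm:main1}. We write $\|\cdot\|_p$ for the norm of
$L^p=L^p(\R^N)$ and $B_r$ for the open ball of $\R^N$ with center $0$ and
radius $r\in[0,+\infty]$. We agree that $0\cdot\infty=0$ and
$\inf\emptyset=+\infty$.

\medskip
\paragraph{\bf Capacity and quasi open sets}
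The capacity $\cp_p(E)$ is the infimum of
$\|\varphi\|_p^p+\|\nabla\varphi\|_p^p$ over the
$\varphi\in W^{1,p}(\R^N)$ with $0\leq\varphi\leq1$ and $\varphi=1$ a.e.\ on
an open set containing~$E$. The abbreviation q.e.\ means ``outside a set of
zero capacity''. A set $A$ is \emph{$p$-quasi open} if there are open sets
$\omega$ of arbitrarily small capacity with $A\cup\omega$ open. A function
is \emph{$p$-quasi continuous} if it is continuous when restricted to the
complement of open sets of arbitrarily small capacity. We only need the
following standard facts (see~\cite[Chapters~2 and~4]{hkm}):
\begin{itemize}
\item $\cp_p$ is countably subadditive and dominates the Lebesgue outer
measure;
\item each $u\in W^{1,p}(\R^N)$ has a Borel and $p$-quasi continuous
representative, which is the one we always use, and two $p$-quasi
continuous functions that agree a.e.\ on an open set agree q.e.\ on it;
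\item a convergent sequence in $W^{1,p}(\R^N)$ has a subsequence
converging q.e.\ to its limit.
\end{itemize}
It is immediate that $\{u\neq0\}$ is $p$-quasi open for
$u\in W^{1,p}(\R^N)$, and that finite intersections and countable unions of
$p$-quasi open sets are $p$-quasi open. For such a set $A$,
\[
W^{1,p}_0(A)=\{u\in W^{1,p}(\R^N):\,u=0\text{ q.e. in }\R^N\setminus A\}
\]
is a closed subspace of $W^{1,p}(\R^N)$, the usual one if $A$ is open.

Since $\Om$ has finite measure, the Poincar\'e inequality holds in
$W^{1,p}_0(\Om)$ and the embedding of $W^{1,p}_0(\Om)$ in $L^p$ is compact.
(Rellich's theorem applies on each $B_r$, while the Sobolev and H\"older
inequalities make the integrals on $\Om\setminus B_r$ uniformly small.)

\medskip
\paragraph{\bf Inf-sup values}
An \emph{index} assigns an integer $i(K)\geq1$ to every nonempty, compact
and symmetric subset $K$ of a normed space with $0\notin K$. We require
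only that
\begin{itemize}
\item $i(\pi(K))\geq i(K)$ whenever $\pi$ is an odd and continuous map from
$K$ to a normed space and $0\notin\pi(K)$;
\item the unit sphere $S^{m-1}$ of $\R^m$ has index $m$.
\end{itemize}
All the indices allowed in~\cite{dm} have these properties, in particular
the genus~\cite{rab} and the cohomological index~\cite{fr}.

By a \emph{pair} $(A,V)$ we mean a $p$-quasi open set $A\subseteq\Om$
together with a measurable function $V:\Om\to[0,+\infty]$. For
$u\in W^{1,p}_0(\Om)$, put
\[
f_V(u)=\int_\Om\left(|\nabla u|^p+V|u|^p\right)d\leb^N\,,\qquad
g(u)=\int_\Om|u|^p\,d\nu\,,\qquad q(u)=\|u\|_p^p-g(u)\,.
\]
The functionals $f_V$ and $g$ are convex. Moreover, $g$ is lower
semicontinuous on $W^{1,p}_0(\Om)$, by q.e.\ convergence and Fatou's lemma.
Being convex, \emph{$g$ is weakly lower semicontinuous}. We endow
\[
X(A,V)=\{u\in W^{1,p}_0(A):\,f_V(u)+g(u)<+\infty\}
\]
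with the norm $(\|u\|_p^p+f_V(u)+g(u))^{1/p}$, for which $f_V$ and $q$ are
continuous, and we set $M(A,V)=\{u\in X(A,V):\,q(u)=1\}$.

\begin{definition}
For $m\geq1$, let $\mathcal K_m(A,V)$ be the family of the nonempty, compact
and symmetric sets $K\subseteq M(A,V)$ with $i(K)\geq m$, and let
\[
\la_m^p(A,V)=\inf_{K\in\mathcal K_m(A,V)}\,\max_{u\in K}f_V(u)\,.
\]
\end{definition}

For $\nu=0$, the value $\la_m^p(A,0)$ is the $\la_m^p(A)$
of~\eqref{eq:vareig}. The values in Theorem~\ref{thm:main2} are
$\la_m^p(V)=\la_m^p(\Om,V)$. This is the definition
of~\cite[Section~8]{dm}, apart from an immaterial factor $1/p$ in both
$f_V$ and $q$. The last condition in the definition of $\mathcal V$ says
exactly that $M(\Om,V)\neq\emptyset$.

If $i(K)\geq m$ and $\pi:K\to X(A,V)$ is odd and continuous with
$q\circ\pi>0$, then the image of $K$ under
$u\mapsto q(\pi(u))^{-1/p}\pi(u)$ belongs to $\mathcal K_m(A,V)$. Hence
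\begin{equation}\label{eq:test}
\la_m^p(A,V)\leq\max_{u\in K}\frac{f_V(\pi(u))}{q(\pi(u))}\,.
\end{equation}
Taking for $\pi$ an inclusion, we obtain
\begin{equation}\label{eq:monot}
\la_m^p(A',V')\leq\la_m^p(A,V)\qquad
\text{if $A'\supseteq A$ and $V'\leq V$}\,.
\end{equation}

The next proposition ensures that the functionals in the two theorems are
well defined (compare~\cite[Section~6]{dm}).

\begin{proposition}\label{prop:finite}
Let $(A,V)$ be a pair.
\begin{enumerate}[label={$(\alph*)$}]
\item If $M(A,V)\neq\emptyset$, then $\la_m^p(A,V)<+\infty$ for all
$m\geq1$.
\item If $\nu=0$ and $\leb^N(A)>0$, then $M(A,0)\neq\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$~For $u\in M(A,V)$, the finite signed measure
$\sigma=|u|^p\leb^N-|u|^p\nu$ has total mass~$1$. Its positive part is
nonzero and, being at most $|u|^p\leb^N$, has no atoms. By the Hahn
decomposition and inner regularity, there are disjoint compact sets
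$C_1,\dots,C_m$ with $\sigma(C_j)>0$. For large $t$, the Lipschitz functions
$\eta_j=(1-t\,\mathrm{dist}(\cdot,C_j))^+$ have disjoint supports and
satisfy $\int\eta_j^p\,d\sigma>0$. Then $\pi(\xi)=\sum_j\xi_j\eta_ju$ maps
$S^{m-1}$ into $X(A,V)$ with
$q(\pi(\xi))=\sum_j|\xi_j|^p\int\eta_j^p\,d\sigma>0$,
and~\eqref{eq:test} applies.

$(b)$~Take an open set $\omega$ with $A\cup\omega$ open and
$\cp_p(\omega)<\leb^N(A)$. There is $\varphi\in W^{1,p}(\R^N)$ with
$\varphi=1$ q.e.\ on $\omega$ and $\|\varphi\|_p^p<\leb^N(A)$, so that
$\varphi\neq1$ on a subset of $A$ of positive measure. For a suitable
$\eta\in C_c^\infty(A\cup\omega)$, the function $\eta(1-\varphi)$ is thus a
nonzero element of $W^{1,p}_0(A)$.
\end{proof}

The assumptions on $F$ enter only through the following remark.

\begin{lemma}\label{lem:F}
If $a,a^{(n)}\in\R^k$ and $a_m\leq\liminf_na^{(n)}_m$ for $m=1,\dots,k$,
then $F(a)\leq\liminf_nF(a^{(n)})$.
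\end{lemma}

\begin{proof}
The componentwise minimum $b^{(n)}$ of $a$ and $a^{(n)}$ tends to $a$, and
$F(b^{(n)})\leq F(a^{(n)})$.
\end{proof}

%--------------------------------------------------------------------
\section{Limits of inf-sup values}\label{sect:limits}

We now show that a bound on the $m$-th eigenvalue passes to the limit as
soon as it can be checked on countably many individual functions.

\begin{theorem}\label{thm:key}
Let $m\geq1$ and let $(A_n,V_n)$ be pairs with
$\la_m^p(A_n,V_n)\to\ell<+\infty$. After passing to a subsequence, there is
a countable set $D\subseteq W^{1,p}_0(\Om)$ with the following properties:
\begin{enumerate}[label={$(\alph*)$}]
\item every $v\in D$ is the limit, strongly in $L^p$ and weakly in
$W^{1,p}_0(\Om)$, of functions $v_n\in W^{1,p}_0(A_n)$ with
$\limsup_nf_{V_n}(v_n)\leq\ell$;
\item if a pair $(A,V)$ satisfies $v\in W^{1,p}_0(A)$ and $f_V(v)\leq\ell$
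for all $v\in D$, then $\la_m^p(A,V)\leq\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1. The set $D$.}
Discarding finitely many terms, choose $K_n\in\mathcal K_m(A_n,V_n)$ with
$\max_{K_n}f_{V_n}\to\ell$. By the Poincar\'e inequality, $\bigcup_nK_n$ is
bounded in $W^{1,p}_0(\Om)$, so its closure $C$ in $L^p$ is compact. Let
$(y_j)$ be a dense sequence in $C$ and let $v_{j,n}$ be a point of $K_n$
nearest to $y_j$ in $L^p$. Along a diagonal subsequence we have, for
every~$j$,
\[
v_{j,n}\to v^j\qquad\text{strongly in $L^p$ and weakly in
$W^{1,p}_0(\Om)$}\,.
\]
Since each $K_n$ is symmetric, $D=\{\pm v^j:\,j\geq1\}$ satisfies $(a)$.
Moreover, $q=1$ on $K_n$ and $g$ is weakly lower semicontinuous, whence
\begin{equation}\label{eq:g}
g(v)\leq\|v\|_p^p-1\qquad\text{for all $v\in D$}\,.
\end{equation}

\emph{Step 2. The projection.}
Let $0<\eps<1$. Since $C$ is bounded, there is $\delta>0$ such that the
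oscillation of $\|\cdot\|_p^p$ is at most $\eps$ on each ball of $L^p$ with
radius $\delta$ and center in $C$. Choose $J$ such that the open balls of
radius $\delta/3$ around $y_1,\dots,y_J$ cover $C$. Then fix $n$ such that
$\|v_{j,n}-v^j\|_p<\delta/3$ for all $j\leq J$, and set
$Z=\{\pm v^1,\dots,\pm v^J\}$.

If $u\in K_n$, there is $j\leq J$ with $\|u-y_j\|_p<\delta/3$. By the choice
of $v_{j,n}$ we also have $\|v_{j,n}-y_j\|_p<\delta/3$, and therefore
$\|u-v^j\|_p<\delta$. Thus the formula
\[
\pi(u)=\frac{\sum_{z\in Z}\left(\delta-\|u-z\|_p\right)^+z}
{\sum_{z\in Z}\left(\delta-\|u-z\|_p\right)^+}
\]
defines a continuous map from $K_n$ to the finite dimensional space spanned
by~$Z$. It is odd because $Z=-Z$.

\emph{Step 3. The estimate.}
Let $(A,V)$ be as in $(b)$. By~\eqref{eq:g} we have $Z\subseteq X(A,V)$, so
$\pi$ is continuous with values in $X(A,V)$. For $u\in K_n$, the point
$\pi(u)$ is a convex combination of the elements of
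$Z_u=\{z\in Z:\|z-u\|_p<\delta\}$; in particular $\|\pi(u)-u\|_p<\delta$.
From the convexity of $f_V$ and $g$, from~\eqref{eq:g} and from the choice
of $\delta$ we get
\[
f_V(\pi(u))\leq\ell\,,\qquad
g(\pi(u))\leq\max_{z\in Z_u}\|z\|_p^p-1\leq\|\pi(u)\|_p^p+\eps-1\,.
\]
Hence $q(\pi(u))\geq1-\eps$, and~\eqref{eq:test} yields
$\la_m^p(A,V)\leq\ell/(1-\eps)$. Letting $\eps\to0$, we obtain $(b)$.
\end{proof}

\begin{remark}
Let $\nu=0$, and let $A_n,A\subseteq\Om$ be $p$-quasi open. Suppose that,
whenever $u_n\in W^{1,p}_0(A_n)$, each weak limit of a subsequence of
$(u_n)$ belongs to $W^{1,p}_0(A)$; this is one half of the Mosco convergence
of the spaces. Then Theorem~\ref{thm:key} gives at once
$\la_m^p(A)\leq\liminf_n\la_m^p(A_n)$ for all $m\geq1$.
\end{remark}

%--------------------------------------------------------------------
\section{Existence of optimal sets and potentials}\label{sect:optimal}

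\subsection{Optimal sets}
In this subsection $\nu=0$ and all the potentials vanish.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Any $p$-quasi open set $A\subseteq\Om$ with $\leb^N(A)\leq c$ can be
enlarged to one of measure $c$, namely $A\cup(\Om\cap B_r)$ for a suitable
$r\in[0,+\infty]$. In particular, admissible sets exist. Their eigenvalues
are finite by Proposition~\ref{prop:finite}.

Let $(A_n)$ be a minimizing sequence such that
$\la_m^p(A_n)\to\ell_m\in[0,+\infty]$ for $m=1,\dots,k$. Apply
Theorem~\ref{thm:key} successively to each $m\leq k$ with $\ell_m<+\infty$,
and call $D_m$ the resulting set. Its properties $(a)$ and $(b)$ survive the
later extractions. Let $D$ be the union of these sets $D_m$ (empty if there
is none) and define
\[
A=\Om\cap\bigcup_{v\in D}\{v\neq0\}\,.
\]
Then $A$ is $p$-quasi open and $D\subseteq W^{1,p}_0(A)$. By $(a)$, we have
$\|\nabla v\|_p^p\leq\ell_m$ for all $v\in D_m$. Hence $(b)$ gives
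\begin{equation}\label{eq:setbound}
\la_m^p(A)\leq\ell_m\qquad\text{for $m=1,\dots,k$}\,,
\end{equation}
the inequality being trivial when $\ell_m=+\infty$.

We claim that $\leb^N(A)\leq c$. Given $v^1,\dots,v^J\in D$, by $(a)$ the
function $w=|v^1|+\dots+|v^J|$ is an $L^p$-limit of functions vanishing
a.e.\ outside $A_n$. Along a subsequence the convergence holds a.e., so that
$\chi_{\{w>0\}}\leq\liminf_n\chi_{A_n}$ a.e. By Fatou's lemma,
$\leb^N(\{w>0\})\leq c$. Since $D$ is countable, the claim follows.

Finally, enlarge $A$ to a set of measure $c$. By~\eqref{eq:monot}, the new
set still satisfies~\eqref{eq:setbound}, and it is a minimizer by
Lemma~\ref{lem:F}.
\end{proof}

\subsection{Optimal potentials}
The limit potential is obtained as in~\cite{bgrv,dm}. The semicontinuity
assertion below is a special case of Ioffe's theorem~\cite{ioffe}; we
include a proof, as it is short.

\begin{lemma}\label{lem:V}
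Let $V_n:\Om\to[0,+\infty]$ be measurable with
$\int_\Om\Psi(V_n)\,d\leb^N\leq c<+\infty$. Then there is a measurable
$V:\Om\to[0,+\infty]$ with $\int_\Om\Psi(V)\,d\leb^N\leq c$ such that, along
a subsequence and along each of its further subsequences,
\[
\int_\Om V|v|^p\,d\leb^N\leq\liminf_{n\to\infty}\int_\Om V_n|v_n|^p\,d\leb^N
\qquad\text{whenever $v_n\to v$ in $L^p$}\,.
\]
\end{lemma}

\begin{proof}
The functions $s_n=\Psi(V_n)^{1/\alpha}$ are bounded in $L^\alpha(\Om)$, so
a subsequence converges weakly to some $s$. Since $I$ is a closed interval
and $s_n\in I$ a.e., also $s\in I$ a.e. The potential $V=h(s)$ satisfies
$\int_\Om\Psi(V)\,d\leb^N=\int_\Om s^\alpha\,d\leb^N\leq c$.

To prove the inequality, we may assume that the lower limit is a limit $L$
and that $v_n\to v$ a.e. By Mazur's lemma, there are finite convex
combinations $\bar s_n=\sum_{j\geq n}t_{n,j}s_j$ with
$\|\bar s_n-s\|_{L^\alpha(\Om)}\leq2^{-n}$, so that $\bar s_n\to s$ a.e. Put
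$w_n=\inf_{j\geq n}|v_j|^p$. Since $h:I\to[0,+\infty]$ is continuous and
convex, with $h(s_j)=V_j$, we have a.e.\ in $\Om$
\[
V|v|^p\leq\liminf_{n\to\infty}h(\bar s_n)\,w_n\,,\qquad
h(\bar s_n)\,w_n\leq\sum_{j\geq n}t_{n,j}V_j|v_j|^p\,.
\]
The integral of the last sum tends to $L$, and Fatou's lemma concludes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The eigenvalues are finite on $\mathcal V$ by
Proposition~\ref{prop:finite}. If $c=+\infty$, then $\Psi(0)=+\infty$ and
$V=0$ is a solution by~\eqref{eq:monot}. So let $c<+\infty$, and let $(V_n)$
be a minimizing sequence such that
$\la_m^p(V_n)\to\ell_m\in[0,+\infty]$ for $m=1,\dots,k$. We look for
$V\in\mathcal V$ with
\begin{equation}\label{eq:potbound}
\la_m^p(V)\leq\ell_m\qquad\text{for $m=1,\dots,k$}\,.
\end{equation}
If $\ell_1=+\infty$, then every $\ell_m$ is infinite and any
$V\in\mathcal V$ will do. Otherwise, take the subsequence and the potential
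$V$ given by Lemma~\ref{lem:V}. For each $m$ with $\ell_m<+\infty$, apply
Theorem~\ref{thm:key} to the pairs $(\Om,V_n)$. Property $(a)$,
Lemma~\ref{lem:V} and the weak lower semicontinuity of the gradient term
show that $f_V\leq\ell_m$ on $D$. Then $(b)$ gives~\eqref{eq:potbound}. In
particular $\la_1^p(V)<+\infty$, so $M(\Om,V)\neq\emptyset$ and
$V\in\mathcal V$. In both cases, $V$ is a minimizer by Lemma~\ref{lem:F}.

It remains to saturate the constraint. For $t\geq0$, let
\[
V^{(t)}=\Psi^{-1}\bigl(\min\{\Psi(V)+t,\Psi(0)\}\bigr)\leq V\,.
\]
The function $t\mapsto\int_\Om\Psi(V^{(t)})\,d\leb^N$ is Lipschitz and is at
most $c$ for $t=0$. If $\Psi(0)<+\infty$, it equals
$\Psi(0)\leb^N(\Om)\geq c$ for $t=\Psi(0)$; if $\Psi(0)=+\infty$, it tends
to $+\infty$ with $t$. Hence it takes the value $c$ at some $t$. Since
$M(\Om,V)\subseteq M(\Om,V^{(t)})$, we have $V^{(t)}\in\mathcal V$, and
$V^{(t)}$ is a minimizer by~\eqref{eq:monot}.
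\end{proof}

%--------------------------------------------------------------------
\end{document}
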